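\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hilbert schemes of quotient surface singularities]{Smoothability and Irreducible Components for Hilbert Schemes of Quotient Surface Singularities}
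\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite subgroup $\Gamma\subset\GL(2,\C)$, we show that a finite subscheme of $\C^2/\Gamma$ is smoothable if and only if it satisfies one length inequality for each indecomposable reflexive module. This settles the smoothability problem on every log terminal surface. We also index the irreducible components of $\Hilb^n(\C^2/\Gamma)$ by certain representations of $\Gamma$, compute their dimensions and resolve their singularities. For the cone over a rational normal curve of any degree, we list all components explicitly for every $n$. The proofs make no use of the classification of finite subgroups of $\GL(2,\C)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma\subset\GL(2,\C)$ be a finite subgroup acting freely on $\C^2\setminus\{0\}$, and put $X=\C^2/\Gamma$. Every log terminal surface singularity is analytically of this form. When $\Gamma$ is trivial, $\Hilb^n(X)$ is nonsingular and connected by Fogarty~\cite{Fog}. When $\Gamma\subset\SL(2,\C)$, it is irreducible by Zheng~\cite{Zheng}. In that case Craw, Gammelgaard, Gyenge and Szendr\H{o}i~\cite{CGGS1,CGGS2} described its reduced subscheme, and those of more general orbifold Quot schemes, as Nakajima quiver varieties; a gap in their argument was closed by Craw and Yamagishi~\cite{CY}. In particular, every finite subscheme of a Kleinian singularity is \emph{smoothable}, that is, a limit of reduced subschemes of the same surface.

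For other singularities the Hilbert scheme can be reducible, as Mir\'o-Roig and Pons-Llopis~\cite{MP} showed; further examples appear in \cite{Zheng} and \cite[Section~5]{GL}. To our knowledge, earlier work gives neither a test for smoothability nor a list of components, valid for all $n$, for any non-Gorenstein quotient singularity. We address both problems here. Our first result is the test.

\begin{Theorem}\label{thm:smooth}
Let $Y$ be a quasi-projective surface with quotient singularities. A finite subscheme $Z\subset Y$ is smoothable in $Y$ if and only if, for every $p\in Z$ and every reflexive module $M$ over $\widehat{\mathcal O}=\widehat{\mathcal O}_{Y,p}$, we have
\begin{equation}\label{eqn:criterion}
\len\,\im\big(\Hom(M,\widehat{\mathcal O})\to\Hom(M,\mathcal O_{Z,p})\big)\ \le\ \rk(M)\cdot\len(\mathcal O_{Z,p}).
\end{equation}
\end{Theorem}

Only the finitely many indecomposable $M$ need be tested, so smoothability is decided by the ranks of finitely many linear maps.

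To describe the other components, let $S=\C[x,y]$, let $U$ be the representation spanned by $x,y$, and set
\[
\ep=\wedge^2U,\qquad \kappa=1-U+\ep\in\Rep(\Gamma).
\]
We call a class in $\Rep(\Gamma)$ \emph{admissible} if every irreducible representation other than $\ep$ has non-negative multiplicity in it. Suppose that $\ep\ne1$. We call a representation $W$ of dimension $t+1$ \emph{oriented} if it does not contain $\ep$ and $\det W=\ep^t$. The quotient $P_W$ of $S\otimes W$ by the submodule generated by its $\Gamma$-invariants is finite-dimensional. We call an oriented $W$ \emph{extremal} if one can choose $t$ vectors in the $\ep$-isotypic part of $P_W$ such that no nonzero $\Gamma$-equivariant quotient module $B$ of $P_W$ in which these vectors vanish has $W-\kappa[B]$ admissible.

\begin{Theorem}\label{thm:components}
Suppose that $\Gamma\not\subset\SL(2,\C)$. To each oriented representation $W$ one can attach an integer $n(W)\ge0$ such that:
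\begin{enumerate}
\item $\Hilb^n(X)$ is a disjoint union of nonsingular, irreducible, locally closed subvarieties $H(W,n)$, one for each $W$ with $n(W)\le n$, and the closure of each is resolved by a connected component of $\Hilb(\C^2)^\Gamma$;
\item the general member of $H(W,n)$ consists of a subscheme of length $n(W)$ at the origin and $n-n(W)$ further reduced points, and
\[
\dim H(W,n)=2n-\langle\beta,\ep^{-1}\rangle-\langle\kappa\beta,\beta\rangle,
\]
where $\beta\in\Rep(\Gamma)$ is the unique class with $\langle\beta,1\rangle=0$ and $\kappa\beta=W-t\ep-1$;
\item the closure of $H(W,n)$ is an irreducible component of $\Hilb^n(X)$ if and only if $W$ is extremal.
\end{enumerate}
Moreover, if $\Gamma$ has $r$ nontrivial irreducible representations, then for $n\ge1$ the number of irreducible components lies between $c\sqrt n$ and $Cn^{r/2}$, where $c,C>0$ depend only on $\Gamma$.
\end{Theorem}

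For groups of scalar matrices we determine the extremal representations completely.

\begin{Theorem}\label{thm:cones}
Let $X$ be the affine cone over the rational normal curve of degree $m\ge3$, and let $\n$ be the ideal of its vertex. Let $\Gr(k,t)$ be the Grassmannian of ideals $I$ with $\n^{k+1}\subseteq I\subseteq\n^k$ and $\dim\n^k/I=t$. These ideals have colength $\ell(k,t)=m\binom k2+k+t$. Apart from the smoothable component, $\Hilb^n(X)$ has exactly one irreducible component for each pair of positive integers $(k,t)$ with $\ell(k,t)\le n$ and
\begin{equation}\label{eqn:range}
km-m+3\ \le\ (m-1)t\ \le\ km(m-2).
\end{equation}
Its general member is the union of a member of $\Gr(k,t)$ with $n-\ell(k,t)$ reduced points, and its dimension is $t(km+1-t)+2(n-\ell(k,t))$. Every component is generically reduced.
\end{Theorem}

\begin{Remark}\leavevmode
\begin{enumerate}
\item For the cone over the twisted cubic, \eqref{eqn:range} forces $(k,t)=(2h,3h)$. A new component therefore appears precisely at the lengths $n=6h^2+2h=8,28,60,\dots$, where it has dimension $3h(3h+1)<2n$.
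\item For every $m\geq 3$ there are infinitely many components supported at the vertex that are smaller than the smoothable one. Ind, along the lower boundary of \eqref{eqn:range}, the ratio of $\dim\Gr(k,t)$ to $2\ell(k,t)$ tends to $1-(m-1)^{-2}$. Grassmannians of ideals were introduced into the subject by Iarrobino~\cite{Iar}, but his method of comparing dimensions cannot detect these components.
\item For general $\Gamma$, extremality is a condition on a single finite-dimensional module, and it does not depend on $n$. We do not obtain a closed formula for the extremal $W$, or for $n(W)$, outside the setting of Theorem~\ref{thm:cones}.
\end{enumerate}
\end{Remark}

We follow \cite{CGGS1,CGGS2} in comparing $\Hilb^n(X)$ with equivariant Hilbert schemes of the plane. In the Kleinian case one equivariant Hilbert scheme covers $\Hilb^n(X)$. In general many are needed, and the task is to decide which of their images contain a given point. Our strata are modelled on those of graded quiver varieties~\cite{Nak,KS}. They record maximal Cohen--Macaulay approximations in the sense of~\cite{AB}, and Zheng~\cite{Zheng} used syzygy modules for a related purpose. Theorem~\ref{thm:smooth} is in the spirit of Zwara's theorem~\cite{Zw} that degenerations of modules over a representation-finite algebra are governed by dimensions of $\Hom$ spaces.

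The paper is organised as follows. Section~\ref{sec:prelim} contains the algebraic preliminaries, and Section~\ref{sec:equiv} treats equivariant Hilbert schemes. Section~\ref{sec:strata} constructs the stratification and proves Theorem~\ref{thm:smooth}. Theorems~\ref{thm:components} and~\ref{thm:cones} are proved in Sections~\ref{sec:components} and~\ref{sec:cones}.

\medskip
\noindent\textbf{Conventions.} The ground field is $\C$. Put $R=S^\Gamma$ and $\m=(x,y)\subset S$. Unless another ring is named, a \emph{module} is a finitely generated $\Gamma$-equivariant $S$-module. We write $\Tor_i(N)$ for the representation $\Tor_i^S(N,S/\m)$. On $\Rep(\Gamma)$ we use the symmetric form $\langle A,B\rangle=\dim\Hom_\Gamma(A,B)$, and $A\le B$ means that $B-A$ is the class of a representation. The regular representation is denoted by $\delta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Koszul class}
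The character of $\kappa$ is $\gamma\mapsto\det(1-\gamma|_U)$, which vanishes only at the identity. Hence multiplication by $\kappa$ on $\Rep(\Gamma)$ has kernel $\mathbb Z\delta$.

For a module $N$ of finite length, the Koszul complex $N\otimes\ep\to N\otimes U\to N$ gives
\begin{equation}\label{eqn:koszul}
\kappa[N]=\Tor_0(N)-\Tor_1(N)+\Tor_2(N).
\end{equation}
Consequently, if $J\subseteq S$ is a $\Gamma$-stable ideal of finite colength and $V=[S/J]$, then
\begin{equation}\label{eqn:g}
\Tor_0(J)-\Tor_1(J)=g(V),\qquad\text{where } g(V):=1-\kappa V.
\end{equation}

Since $\Gamma$ acts freely away from the origin, the map $S\otimes_RN^\Gamma\to N$ is an isomorphism there for every module $N$. Thus \emph{a module without nonzero invariants is supported at the origin, and has finite length.} This applies in particular to $P_W$.

For $\Gamma\subset\SL(2,\C)$, multiplication by $\kappa$ is given by an affine Cartan matrix. In general it is neither symmetric nor semidefinite, and the following statement takes the place of positivity.

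\begin{Lemma}\label{lem:positive}
Let $\beta$ be a nonzero representation with $\beta^\Gamma=0$. Then some irreducible constituent $\rho$ of $\beta$ satisfies $\langle\kappa\beta,\rho\rangle>0$.
\end{Lemma}

\begin{proof}
Fix a constituent $\sigma$ of $\beta^*$. Let $N\subseteq S\otimes\sigma$ be the submodule generated by all isotypic components whose type does not occur in $\beta^*$, and let $P=(S\otimes\sigma)/N$. Every constituent of $P$ occurs in $\beta^*$. In particular $P^\Gamma=0$, so $P$ has finite length.

Since $N\subseteq\m\otimes\sigma$, we have $\Tor_0(P)=\sigma$ and $\Tor_1(P)=N/\m N$. The latter has no constituent in common with $\beta^*$. Therefore \eqref{eqn:koszul} gives
\[
\langle\kappa\beta,[P]^*\rangle=\langle\kappa[P],\beta^*\rangle\ge\langle\sigma,\beta^*\rangle>0 .
\]
Every constituent of $[P]^*$ occurs in $\beta$, so one of them has the required property.
\end{proof}

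\subsection{Lifting ideals}
Let $I\subseteq R$ be an ideal of colength $n$. A \emph{lift} of $I$ is a $\Gamma$-stable ideal $J\subseteq S$ with $J^\Gamma=I$, and the \emph{type} of the lift is $[S/J]$. If $e\colon S\to R$ is the averaging operator, then the ideal
\[
I^+=\{f\in S\mid e(fS)\subseteq I\}
\]
is the largest lift, while $IS$ is the smallest. Put
\[
V(I)=[S/I^+],\qquad T(I)=I^+/IS .
\]
The module $T(I)$ has no invariants, so it is supported at the origin. Lifts of $I$ correspond bijectively to quotients $B$ of $T(I)$, and the lift attached to $B$ has type $V(I)+[B]$.

\begin{Lemma}\label{lem:largest}
A lift $J$ of $I$ equals $I^+$ if and only if $\Tor_1(J)$ is a multiple of $\ep$. In particular, $g(V(I))$ is admissible.
\end{Lemma}

\begin{proof}
We have $J=I^+$ exactly when $S/J$ has no nonzero submodule without invariants. Such submodules are supported at the origin, so this says that $\Gamma$ acts trivially on $(J:\m)/J$. The Koszul complex identifies $\Tor_1(J)=\Tor_2(S/J)$ with $\big((J:\m)/J\big)\otimes\ep$. The last assertion follows from \eqref{eqn:g}.
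\end{proof}

For irreducible $\rho$, the $R$-module $R_\rho=\Hom_\Gamma(\rho,S)$ is reflexive of rank $\dim\rho$.

\begin{Lemma}\label{lem:rank}
The multiplicity of $\rho^*$ in $V(I)$ is the length of the image of the map $\Hom_R(R_\rho,R)\to\Hom_R(R_\rho,R/I)$.
\end{Lemma}

\begin{proof}
The map $S\to\Hom_R(S,R)$, $f\mapsto e(f\,\cdot)$, is an isomorphism away from the origin. Both sides are reflexive, so it is an isomorphism. It identifies $S/I^+$ with the image of $\Hom_R(S,R)\to\Hom_R(S,R/I)$. Now use the decomposition $S=\bigoplus_\rho R_\rho\otimes\rho$.
\end{proof}

\section{Equivariant Hilbert schemes}\label{sec:equiv}

\subsection{Dimension and connectedness}
For a representation $V$, let $\mathfrak H_V$ be the open and closed subscheme of $\Hilb(\C^2)^\Gamma$ parametrising $\Gamma$-stable ideals $J$ with $[S/J]=V$.

\begin{Proposition}\label{prop:connected}
If $\mathfrak H_V$ is non-empty, then it is nonsingular and irreducible of dimension
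\[
d(V)=\langle V,1\rangle+\langle V,\ep^{-1}\rangle-\langle\kappa V,V\rangle .
\]
\end{Proposition}

Irreducibility is due to Crawley-Boevey~\cite{CB} for $\Gamma\subset\SL(2,\C)$ and to Maclagan and Smith~\cite{MS} for abelian $\Gamma$. For $V=n\delta$, see also Huang~\cite{Huang}. We use Mukai's argument, in the form given in \cite[Theorem~4.1]{KLS}.

\begin{proof}
The scheme $\Hilb(\C^2)$ is nonsingular~\cite{Fog}, hence so is its fixed locus. Put $A=S/J$. The tangent space at $J$ is $\Hom_S(J,A)^\Gamma=\Ext^1_S(A,A)^\Gamma$. The groups $\Ext^i_S(A,A)$ are computed by the Koszul complex
\[
\Hom_\C(A,A)\to\Hom_\C(U\otimes A,A)\to\Hom_\C(\ep\otimes A,A),
\]
whose invariant part has Euler characteristic $\langle\kappa V,V\rangle$. Its cohomology is $A$ in degree $0$ and, by duality, $(A\otimes\ep)^*$ in degree $2$. This gives the dimension.

Let $J,J'\in\mathfrak H_V$. Passing to limits under dilation of $\C^2$ does not change their connected components, so we may assume that both define subschemes supported at the origin. Extend them to ideal sheaves $\mathcal J,\mathcal J'$ on $\mathbb P^2\supset\C^2$. These have the same class in $\Gamma$-equivariant $K$-theory, because $S/J$ and $S/J'$ have the same composition factors. Let $\mathfrak Y$ be the connected component of $\Hilb(\mathbb P^2)^\Gamma$ containing $\mathcal J$. It is nonsingular and projective of dimension $d=\dim\Ext^1(\mathcal J,\mathcal J)^\Gamma$. It suffices to prove that $\mathcal J'\in\mathfrak Y$, since $\mathfrak Y\cap\mathfrak H_V$ is open in $\mathfrak Y$ and hence irreducible.

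For $\mathcal L\in\{\mathcal J,\mathcal J'\}$ and $\mathcal K\in\mathfrak Y$, Serre duality gives $\Ext^2(\mathcal L,\mathcal K)=0$. Moreover, $\Hom(\mathcal L,\mathcal K)^\Gamma\ne0$ if and only if $\mathcal K=\mathcal L$. Thus the spaces $\Ext^\bullet(\mathcal L,\mathcal K)^\Gamma$ are the fibrewise cohomology of a map of vector bundles $E^0_{\mathcal L}\to E^1_{\mathcal L}$ on $\mathfrak Y$, obtained by derived pushforward from $\mathbb P^2\times\mathfrak Y$. The class $\xi=[E^1_{\mathcal L}]-[E^0_{\mathcal L}]$ is the same for both choices of $\mathcal L$, and it has rank $d-1$.

Suppose that $\mathcal J'\notin\mathfrak Y$. For $\mathcal L=\mathcal J'$ the map is then injective on every fibre, so $\xi$ is the class of a vector bundle. Hence $d\ge1$ and $c_d(\xi)=0$. For $\mathcal L=\mathcal J$ the map fails to be injective at exactly one point, and this locus has the expected codimension $d$. The Thom--Porteous formula \cite[Theorem~14.4]{Ful} then shows that $c_d(\xi)$ has positive degree, a contradiction.
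\end{proof}

\subsection{The general ideal}
We shall use the Hilbert--Burch theorem \cite[Theorem~20.15]{Eis}. It says that, over a regular ring, a $(t+1)\times t$ matrix whose maximal minors vanish in codimension two is a free resolution of the ideal that they generate, and that every length one free resolution of an ideal of height two is of this form.

\begin{Lemma}\label{lem:general}
For general $J\in\mathfrak H_V$, the representations $\Tor_0(J)$ and $\Tor_1(J)$ have no common constituent. They are therefore the positive and negative parts of $g(V)$.
\end{Lemma}

\begin{proof}
Take $J$ in the open set on which $\dim\Tor_0(J)$ is minimal. Over $\widehat S=\C[[x,y]]$, choose an equivariant minimal resolution $\varphi\colon\widehat S\otimes\Tor_1(J)\to\widehat S\otimes\Tor_0(J)$ of $J\widehat S$. Suppose that there is a nonzero $\Gamma$-map $\psi\colon\Tor_1(J)\to\Tor_0(J)$.

The maximal minors of $\varphi+s\psi$ generate a $\Gamma$-stable ideal of height two in $\widehat S[[s]]$, and this matrix resolves it. The quotient ring is Cohen--Macaulay of dimension one and finite over $\C[[s]]$, hence flat. Adjoining the constant family given by the part of $S/J$ away from the origin, we obtain a $\C[[s]]$-point of $\mathfrak H_V$. On its generic fibre, $\Tor_0$ is the cokernel of $s\psi$. This contradicts minimality.
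\end{proof}

\section{A stratification of the Hilbert scheme}\label{sec:strata}

\subsection{The strata and their closures}
Let $n=\langle V,1\rangle$. Taking invariants defines a morphism
\[
\pi_V\colon\mathfrak H_V\longrightarrow\Hilb^n(X).
\]
It is projective: if $\mathcal Z$ is the universal subscheme, then $\mathfrak H_V$ is closed in the relative Grassmannian of quotients of the coherent sheaf $S\otimes_R\mathcal O_{\mathcal Z}$ on $\Hilb^n(X)$.

\begin{Lemma}\label{lem:tangent}
Let $V=V(I)$. The differential of $\pi_V$ at $I^+$ is injective. It is bijective if $T(I)\otimes\ep$ and $\Tor_0(I^+)$ have no common constituent.
\end{Lemma}

\begin{proof}
The functor $N\mapsto N^\Gamma$ has right adjoint $\Hom_R(S,-)$. Put $E=\Hom_R(S,R/I)$, so that $\Hom_R(I,R/I)=\Hom_S(I^+,E)^\Gamma$. The proof of Lemma~\ref{lem:rank} embeds $S/I^+$ in $E$, and the quotient $Q$ has no invariants. The differential is the first map in the exact sequence
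\[
0\to\Hom_S(I^+,S/I^+)^\Gamma\to\Hom_S(I^+,E)^\Gamma\to\Hom_S(I^+,Q)^\Gamma .
\]

An equivariant map $I^+\to Q$ kills $IS$. If it is nonzero, its image contains a simple module $\rho$ which is supported at the origin and is a constituent of $T(I)$. As $\rho\neq1$, adjunction gives $\Hom_S(\rho,E)^\Gamma=0$, so $\Ext^1_S(\rho,S/I^+)^\Gamma\ne0$. By self-duality of the Koszul complex, this says that $\rho\otimes\ep$ occurs in $\Tor_1(S/I^+)\subseteq\Tor_0(I^+)$.
\end{proof}

Define $H_V=\{I\in\Hilb^n(X)\mid V(I)=V\}$. If $S$ is generated by $a$ elements over $R$, then $\dim V(I)\le an$, so only finitely many of these sets are non-empty.

\begin{Proposition}\label{prop:strata}
The set $H_V$ is non-empty if and only if $\mathfrak H_V$ is non-empty and $g(V)$ is admissible. In that case $H_V$ is locally closed, its closure is the set of ideals having a lift of type $V$, and $\pi_V\colon\mathfrak H_V\to\overline{H_V}$ is an isomorphism over $H_V$.
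\end{Proposition}

\begin{proof}
Let $\mathfrak H^\circ_V$ be the open subset of $\mathfrak H_V$ on which $\Tor_1(J)$ is a multiple of $\ep$. By \eqref{eqn:g} and Lemma~\ref{lem:general}, it is non-empty exactly under the stated conditions. By Lemma~\ref{lem:largest}, $\pi_V$ maps it bijectively onto $H_V$. Moreover $\pi_V^{-1}(H_V)=\mathfrak H_V^\circ$, because $I^+$ is the only lift of $I$ of type $V(I)$.

As $\pi_V$ is projective and $\mathfrak H_V$ is irreducible, $H_V$ is open and dense in the closed set $\pi_V(\mathfrak H_V)$. The map $\mathfrak H_V^\circ\to H_V$ is proper and bijective, and it is unramified by Lemma~\ref{lem:tangent}. It is therefore an isomorphism when $H_V$ has its reduced structure.
\end{proof}

We call $I$ \emph{interior} if it has no lift $J\ne I^+$ for which $g([S/J])$ is admissible. By Proposition~\ref{prop:strata}, this means that $I$ lies in the closure of no stratum except its own. Since the strata are irreducible and finite in number, we deduce the following.

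\begin{Corollary}\label{cor:interior}
The closure of a non-empty stratum $H_V$ is an irreducible component of $\Hilb^n(X)$ if and only if some member of $H_V$ is interior, and then the general member is interior.
\end{Corollary}

\subsection{Constructing lifts}

\begin{Proposition}\label{prop:lift}
Let $J$ be a lift of $I$ of type $V$, and let $\beta$ be a representation with $\beta^\Gamma=0$. Suppose that $\langle g(V+\beta),\rho\rangle\ge0$ for every constituent $\rho$ of $\beta$. Then $I$ has a lift of type $V+\beta$.
\end{Proposition}

\begin{proof}
We use induction on $\dim\beta$, the case $\beta=0$ being trivial. Choose $\rho$ as in Lemma~\ref{lem:positive}. Since $g(V)=g(V+\beta)+\kappa\beta$, we have $\langle g(V),\rho\rangle>0$. By \eqref{eqn:g}, there is a surjection $J\to J/\m J\to\rho$. Its kernel is a lift of $I$, because $\rho$ is nontrivial, and it has type $V+\rho$. The induction hypothesis applies to this lift and $\beta-\rho$.
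\end{proof}

\begin{Theorem}\label{thm:regular}
An ideal $I\subseteq R$ of colength $n$ is smoothable if and only if $V(I)\le n\delta$.
\end{Theorem}

\begin{proof}
The reduced subschemes of length $n$ in $X\setminus\{0\}$ form an open subset of $\Hilb^n(X)$ contained in $H_{n\delta}$. Hence the irreducible set $\overline{H_{n\delta}}$ is the smoothable component. By Proposition~\ref{prop:strata}, $I$ is smoothable if and only if it has a lift of type $n\delta$.

Every lift has type at least $V(I)$, so the inequality is necessary. If it holds, apply Proposition~\ref{prop:lift} to $J=I^+$ and $\beta=n\delta-V(I)$. The hypothesis is satisfied because $g(n\delta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The subscheme $Z$ is smoothable if and only if it has an embedded flat deformation over $\C[[s]]$ with reduced generic fibre. Such a deformation splits according to the points $p\in Z$, and the factor at $p$ is a quotient of $\widehat{\mathcal O}_{Y,p}[[s]]$. We may therefore assume that $Y=X$ and that $Z$ is supported at the origin.

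Both sides of \eqref{eqn:criterion} are additive in $M$. By Herzog~\cite{Her} and Auslander~\cite{Aus}, the indecomposable reflexive $\widehat R$-modules are the completions of the $R_\rho$. Lemma~\ref{lem:rank} now shows that the inequalities \eqref{eqn:criterion} amount to $V(I)\le n\delta$, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{Example}
For $\Gamma\subset\SL(2,\C)$ the inequalities always hold, which recovers the irreducibility theorem of~\cite{Zheng}. Write $n\delta-V(I)=\beta_+-\beta_-$, where $\beta_\pm$ are representations with no common constituent. If $\beta_-\ne0$, then Lemma~\ref{lem:positive} gives a constituent $\rho\ne1$ of $\beta_-$ with $\langle\kappa\beta_-,\rho\rangle>0$. As $\kappa=2-U$, we also have $\langle\kappa\beta_+,\rho\rangle\le0$. Thus $\langle g(V(I)),\rho\rangle<0$, contrary to Lemma~\ref{lem:largest}.
\end{Example}

\section{The irreducible components}\label{sec:components}

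From now on we assume that $\ep\ne1$.

\subsection{Indexing the strata}
The class $\kappa$ has dimension zero and trivial determinant, so the same is true of $\kappa V$. An admissible class $g(V)$ therefore has the form $W-t\ep$ for a unique oriented $W$ of dimension $t+1$. Since the kernel of multiplication by $\kappa$ is $\mathbb Z\delta$, the class $V$ is determined by $W$ and $n=\langle V,1\rangle$. We write $H(W,n)=H_V$.

\begin{Lemma}\label{lem:exist}
Let $W$ be oriented of dimension $t+1$. For general vectors $p_1,\dots,p_t$ in the $\ep$-isotypic part of $P_W$, there exist $n$ and $I\in H(W,n)$ such that $T(I)\cong P_W/(p_1,\dots,p_t)$.
\end{Lemma}

\begin{proof}
Consider the space of equivariant maps $\varphi\colon S\otimes\ep^{\oplus t}\to S\otimes W$ whose entries have degree at most $D$. If $D$ is large in terms of $\Gamma$, this space surjects onto the space of tuples $(p_i)$. As the action is free away from the origin, it also surjects onto $\Hom_\C(\ep^{\oplus t},W)$ by evaluation at any nonzero point of $\C^2$. The non-injective matrices have codimension two. A general $\varphi$ therefore has rank $t$ outside a finite set.

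By the Hilbert--Burch theorem, the cokernel of $\varphi$ is the ideal $J$ of its maximal minors, twisted by the character $\det W\otimes\ep^{-t}$. This character is trivial. Hence $g([S/J])=W-t\ep$ and $\Tor_1(J)\subseteq\ep^{\oplus t}$. Lemma~\ref{lem:largest} gives $J=I^+$ for $I=J^\Gamma$. Dividing $J$ by the submodule generated by its invariants gives the stated form of $T(I)$.
\end{proof}

Let $n(W)$ be the least $n$ for which $H(W,n)$ is non-empty.

\begin{Lemma}\label{lem:points}
The stratum $H(W,n)$ is non-empty for every $n\ge n(W)$. Every member of $H(W,n(W))$ is supported at the origin, and the general member of $H(W,n)$ is the union of such a subscheme with $n-n(W)$ reduced points. Whether $\overline{H(W,n)}$ is an irreducible component does not depend on $n\geq n(W)$.
\end{Lemma}

\begin{proof}
A subscheme of length $l$ in $X\setminus\{0\}$ contributes $l\delta$ to $V(I)$. Adding or removing it changes neither $W$ nor $T(I)$, and hence does not affect whether $I$ is interior. This proves non-emptiness and the statement about supports.

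The unions described in the lemma form a family of dimension $\dim H(W,n(W))+2(n-n(W))$. Since $d(V+\delta)=d(V)+2$, they are dense in the irreducible variety $H(W,n)$. The last assertion now follows from Corollary~\ref{cor:interior}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
Part~(1) follows from Propositions~\ref{prop:connected} and~\ref{prop:strata} and Lemma~\ref{lem:points}. For~(2), use Lemma~\ref{lem:points} and substitute $V=n\delta-\beta$ in the formula for $d(V)$.

For~(3), note first that the quotients $B$ of $P_W$ with a given class form a projective variety, and that only finitely many classes occur. The condition on $(p_1,\dots,p_t)$ in the definition of extremality is therefore open. If $T(I)\cong P_W/(p_1,\dots,p_t)$ for some $I\in H(W,n)$, this condition says precisely that $I$ is interior, because
\[
g(V(I)+[B])=W-t\ep-\kappa[B].
\]
Suppose that $W$ is extremal. Lemma~\ref{lem:exist} gives an interior member of some $H(W,n)$. By Corollary~\ref{cor:interior} and Lemma~\ref{lem:points}, $\overline{H(W,n)}$ is then a component for every $n\ge n(W)$.

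Conversely, suppose that $\overline{H(W,n)}$ is a component, and let $I$ be a general member. Then $I$ is interior. By Lemma~\ref{lem:general}, the module $I^+\widehat S$ is the cokernel of a map $\widehat S\otimes\ep^{\oplus t}\to\widehat S\otimes W$. Thus $T(I)$ is the quotient of $P_W$ by $t$ vectors of type $\ep$, and $W$ is extremal.

It remains to count components. Suppose that $I\in H(W,n)$. Then $I^+\widehat S$ needs at least $t+1$ generators, so it is contained in $\m^t\widehat S$ by the Hilbert--Burch theorem. Hence $\binom{t+1}2\le\dim V(I)\le an$. Only $r$ irreducible representations can occur in $W$, so there are $O(n^{r/2})$ strata.

For the lower bound, let $t$ be a multiple of the order of $\ep$. The trivial representation $W$ of dimension $t+1$ is oriented, and it is extremal because $P_W=0$. The ideal $J$ in the proof of Lemma~\ref{lem:exist} is generated in degrees at most $Dt$, so $n(W)\le\dim S/J\le D^2t^2$ by B\'ezout's theorem. This gives at least $c\sqrt n$ components. \qed

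\section{Cones over rational normal curves}\label{sec:cones}

Let $\Gamma$ be the group of scalar matrices of order $m\ge3$, so that $R=\bigoplus_kS_{km}$. Write $[i]$ for the character by which $\Gamma$ acts on $S_i$, with $i$ read modulo $m$. Then $\ep=[2]$ and $\kappa=[0]-2[1]+[2]$.

\subsection{Selecting the candidates}
An oriented representation can be written as
\[
W=\sum_{a=0}^t[2-j_a],\qquad 1\le j_a\le m-1 .
\]
The condition on $\det W$ says that $\sum_aj_a=km+2$ for some $k\ge0$. In particular,
\begin{equation}\label{eqn:kt}
t+1\le km+2\le(m-1)(t+1).
\end{equation}

\begin{Lemma}\label{lem:balanced}
If $W$ is extremal, then any two of the $j_a$ differ by at most one.
\end{Lemma}

\begin{proof}
Suppose that $j$ and $j'\ge j+2$ both occur. Put $\beta=[2-j']+[3-j']+\dots+[-j]$, which contains neither $[0]$ nor $\ep$. We have
\[
\kappa\beta=[2-j']-[3-j']-[1-j]+[2-j],
\]
so $W-t\ep-\kappa\beta$ is admissible. By Proposition~\ref{prop:lift}, every $I\in H(W,n)$ has a lift of type $V(I)+\beta$. Hence no such $I$ is interior.
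\end{proof}

For each $(k,t)$ satisfying \eqref{eqn:kt} there is exactly one oriented representation $W_{k,t}$ whose $j_a$ differ by at most one. For $k=0$ there are two cases. The representation $W_{0,0}=[0]$ gives the smoothable component. The representation $W_{0,1}=U$ belongs to the vertex of $X=\Hilb^1(X)$, so it is not extremal. We assume from now on that $k\ge1$, and hence $t\ge1$.

\begin{Proposition}\label{prop:grass}
We have $n(W_{k,t})=\ell(k,t)$, and $\Gr(k,t)$ is the closure of $H(W_{k,t},\ell(k,t))$.
\end{Proposition}

\begin{proof}
Consider the $(t+1)\times t$ matrix whose column $a$, for $1\le a\le t$, has $x^{j_{a-1}}$ in row $a-1$, has $y^{j_a}$ in row $a$, and is zero elsewhere. Its maximal minors include a power of $x$ and a power of $y$. They therefore generate a homogeneous ideal $J$ with resolution
\begin{equation}\label{eqn:resolution}
0\to S(-km-2)^{\oplus t}\to\bigoplus_aS(j_a-km-2)\to J\to0 .
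\end{equation}
By Lemma~\ref{lem:largest} we have $J=I_0^+$, where $I_0=J^\Gamma$, and $V=[S/J]$ satisfies $g(V)=W_{k,t}-t\ep$.

The generators of $J$ have degree $b$ or $b+1$, where $b=km+2-\max_aj_a\ge(k-1)m+3$. From \eqref{eqn:resolution} we obtain
\begin{equation}\label{eqn:hilbfun}
\dim(S/J)_i=\begin{cases}i+1&\text{if }0\le i<b,\\ t(km+1-i)&\text{if }b\le i\le km,\\0&\text{if }i>km.\end{cases}
\end{equation}
Thus $I_0\in\Gr(k,t)$; note that $t=km+1$ if $b=km+1$.

For any $I\in\Gr(k,t)$, the graded module $S/I^+$ vanishes above degree $km$. For $(k-1)m<i\le km$, its piece of degree $i$ embeds in $\Hom_\C(S_{km-i},S_{km}/I_{km})$. Comparing with \eqref{eqn:hilbfun} gives $V(I)\le V$. On the other hand, if $H_{V'}$ is the stratum containing the general point of $\Gr(k,t)$, then $I_0\in\overline{H_{V'}}$, so $V\le V'$. Hence $V'=V$ and $\Gr(k,t)\subseteq\overline{H_V}$.

For the opposite inclusion, consider the graded space $\Hom_S(J,S/J)$. It vanishes in degrees at least $m$, because $b+m>km$. As $\Hom_S(J,J)=\Hom_S(J,S)$, it embeds in $\Ext^1_S(J,J)$. By \eqref{eqn:resolution}, the latter is a quotient of $J(km+2)^{\oplus t}$, which vanishes in degrees at most $-m$. The tangent space $\Hom_S(J,S/J)^\Gamma$ is therefore concentrated in degree zero.

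It follows that dilations act trivially on the nonsingular connected variety $\mathfrak H_V$. All its members are thus homogeneous with Hilbert function \eqref{eqn:hilbfun}, and $\overline{H_V}\subseteq\Gr(k,t)$. Finally, the members of $\Gr(k,t)$ are supported at the origin, so Lemma~\ref{lem:points} gives $n(W_{k,t})=\ell(k,t)$.
\end{proof}

\subsection{Deciding extremality}

\begin{Lemma}\label{lem:yes}
If $(m-1)t\le km(m-2)$, then $\overline{H(W_{k,t},n)}$ is a generically reduced component of $\Hilb^n(X)$ for every $n\ge\ell(k,t)$.
\end{Lemma}

\begin{proof}
It suffices to find $I\in H(W_{k,t},\ell(k,t))$ such that $T(I)\otimes\ep$ and $\Tor_0(I^+)$ have no common constituent. Indeed, this property persists when reduced points are added. By Lemma~\ref{lem:tangent}, the tangent space of $\Hilb^n(X)$ at the resulting point then has the same dimension as the stratum.

Suppose that $2t\le km$. Then every $j_a\ge2$, and we take $I=I_0$. The module $T(I)$ is generated in degrees at most $km$ and vanishes in degree $km$. Hence it is concentrated in degrees $b,\dots,km-1$, and the constituents of $T(I)\otimes\ep$ are among $[b+2],\dots,[km+1]$. Those of $\Tor_0(I^+)$ are among $[b]$ and $[b+1]$. The two lists are disjoint, because $km+1-b<m$.

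Suppose that $2t>km$. Then every $j_a\le2$, so $b\ge km$ and $W_{k,t}$ involves only $[0]$ and $[1]$. Put $s=km+1-t$, the dimension of $I_{km}$. The hypothesis reads $km\le(m-1)(s-1)$. We can therefore choose $s$ monomials of degree $km$, including $x^{km}$ and $y^{km}$, whose consecutive exponents of $x$ differ by at most $m-1$. Their multiples span $S_{km+m-2}$, so the same holds for $I_{km}$ when $I$ is general. For general $I$, the module $T(I)$ is then concentrated in degrees $km+1,\dots,km+m-3$, and $\Tor_0(I^+)=W_{k,t}$ by Lemma~\ref{lem:general}. The constituents of $T(I)\otimes\ep$ are among $[3],\dots,[m-1]$, as required.
\end{proof}

\begin{Lemma}\label{lem:no}
If $(m-1)t>km(m-2)$, then $W_{k,t}$ is not extremal.
\end{Lemma}

\begin{proof}
Here $2t>km$. With $s=km+1-t$ we have $W_{k,t}=s[0]+(2t-km)[1]$. Let $I\in\Gr(k,t)$ be general, so that $\Tor_0(I^+)=W_{k,t}$. The module $T(I)$ is concentrated in degrees $km+1,\dots,km+m-1$, where it agrees with $S/IS$.

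Let $B$ be a graded quotient of $T(I)$, and put $\beta_i=\dim B_{km+i}$. The class $W_{k,t}-\kappa[B]$ is admissible if and only if
\begin{equation}\label{eqn:admissible}
\begin{gathered}
s+2\beta_{m-1}-\beta_{m-2}\ge0,\qquad \beta_1+\beta_{m-1}\le2t-km,\\
\beta_i-2\beta_{i-1}+\beta_{i-2}\le0\quad\text{for }3\le i\le m-1.
\end{gathered}
\end{equation}
By Corollary~\ref{cor:interior}, it suffices to find a nonzero $B$ satisfying these inequalities.

If $s=0$, then $T(I)=\m^{km+1}/\m^{km+m}$. Take $B$ to be its image in $S/((y)+\m^{km+m})$. Every $\beta_i$ equals $1$ and $2t-km=km+2$, so \eqref{eqn:admissible} holds.

Suppose that $s\ge1$. The hypothesis gives $s(m-1)<\dim S_{km+m-2}$. Hence some nonzero linear form $\lambda$ on $S_{km+m-2}$ vanishes on $(IS)_{km+m-2}$. Let $A$ be the graded Gorenstein quotient of $S/IS$ apolar to $\lambda$, and let $B$ be the image of $T(I)$ in $A$. Then $\beta_i=\dim A_{km+i}$, so $\beta_{m-2}=1$ and $\beta_{m-1}=0$. This gives the first inequality. The second holds because $B_{km+1}$ is a quotient of $\Tor_0(I^+)$.

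For the remaining inequalities, recall that a graded Artinian Gorenstein quotient of $\C[x,y]$ is a complete intersection. The Hilbert series of $A$ is thus $(1-q^u)(1-q^v)/(1-q)^2$, where $u+v=km+m$. The second differences of its Hilbert function are therefore non-positive in degrees $1,\dots,km+m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
By Theorem~\ref{thm:components} and Lemma~\ref{lem:balanced}, every non-smoothable component comes from some $W_{k,t}$ with $k\ge1$. The second inequality in \eqref{eqn:kt} is the first inequality in \eqref{eqn:range}. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $W_{k,t}$ gives a component exactly when the second inequality in \eqref{eqn:range} holds, and that inequality implies the first one in \eqref{eqn:kt}. The description of the general member and the dimension follow from Proposition~\ref{prop:grass} and Lemma~\ref{lem:points}. These components are generically reduced by Lemma~\ref{lem:yes}, and the smoothable component is nonsingular at reduced subschemes of $X\setminus\{0\}$.
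\end{proof}

\begin{Example}
For $m=3$, the scheme $\Hilb^n(X)$ is irreducible exactly when $n\le7$. Its reducibility for $n=8$ was known; see \cite{Zheng} and \cite[Section~5]{GL}. Theorem~\ref{thm:cones} shows that $\Hilb^8(X)$ has just two components, the smoothable one of dimension $16$ and the Grassmannian $\Gr(2,3)$ of dimension $12$.

Theorem~\ref{thm:regular} also determines their intersection. For $I\in\Gr(2,3)$, the multiplicity of $[1]$ in $V(I)$ is at most $7$, while that of $[2]$ is $3+\dim(S/I^+)_5$. Hence $I$ is smoothable if and only if the multiplication map
\[
S_5\longrightarrow\Hom_\C(S_1,S_6/I_6)
\]
between six-dimensional spaces has determinant zero.
\end{Example}

\end{document}
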